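\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\title{Minimum Height Drawings of Plane Graphs in Polynomial Time:\\ Homotopy Height of Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The height of a drawing of a graph is the largest number of times that a vertical line crosses it, or the largest total weight of these crossings if the edges are weighted. Minimizing the height over all drawings of a given plane graph is the dual form of the homotopy height problem. This problem lies in NP. Ophelders and Parsa solved it in polynomial time for unweighted trees, and left open the cases of unweighted graphs and of weighted trees. We give polynomial-time algorithms for both. More generally, for a connected plane graph with $n$ edges and positive integer weights, we find a drawing of optimal height $H$ in time polynomial in $n$ and $H$. For arbitrary weights this yields a fully polynomial-time approximation scheme. The same bounds hold for the homotopy height between the two boundary paths of a disk.
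\end{abstract}

\section{Introduction}

Let $G$ be a connected plane graph whose edges carry positive integer weights. A \emph{drawing} of $G$ is its image under an orientation-preserving homeomorphism of the plane. Edges may bend. We assume that they are piecewise linear and that vertices and bends have distinct $x$-coordinates. The height of a vertical line that avoids vertices and bends is the total weight of its crossings with the drawing, counted with multiplicity. The \emph{height} of the drawing is the largest height of such a line, and we look for a drawing that minimizes it. The graph is \emph{unweighted} if all weights are~$1$.

If the embedding is ignored and edges may cross, this becomes the min-cut linear arrangement problem. That problem is polynomial for unweighted trees~\cite{Yan85}, but NP-hard for weighted trees and for planar graphs of maximum degree three~\cite{MS88}.

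With the embedding fixed, the vertical lines form a family of curves that sweeps the dual graph, and we obtain the homotopy height problem. It asks for a deformation of one boundary path of a disk into the other in which the longest intermediate path is as short as possible. The problem goes back to Chambers and Letscher~\cite{ChLe09} and to Brightwell and Winkler~\cite{BW09}. It has an $O(\log n)$-approximation~\cite{HNSS16}. Optimal homotopies can be taken to be simple~\cite{CL14} and monotone~\cite{CCMOR21}, which Chambers, de Mesmay and Ophelders~\cite{CMO18} used to prove membership in NP and the equivalence with the drawing problem. A variant that counts vertices is fixed-parameter tractable~\cite{BCEMO19}. Ophelders and Parsa~\cite{OP22} gave a polynomial-time algorithm for unweighted plane trees, and asked about weighted trees and unweighted graphs. The complexity for graphs is still listed as open in~\cite{BCKR25}.

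In this paper we answer both questions. We compute a drawing of optimal height $H$ of any connected plane graph with $n$ edges in time polynomial in $n$ and $H$, which is polynomial time for unweighted graphs. For trees, the running time is polynomial even when the weights are written in binary (Theorems~\ref{t:disk} and~\ref{t:plane}). For arbitrary weights we get a fully polynomial-time approximation scheme (Corollary~\ref{c:fptas}). We do not obtain an exact polynomial-time algorithm for graphs that have both cycles and exponentially large weights.

As in~\cite{OP22}, the algorithm fills a table of local disks, but the disks and the reason why few are needed are different. The table is built in the manner of Knuth--Bendix completion~\cite{KB70}. From earlier work on homotopies we take retractions onto shortest curves~\cite{CR18,CMO18}, the parity argument of Chambers and Liokumovich~\cite{CL14}, and the removal of zigzags~\cite{CCMOR21}. We need these three tools for a perturbed cost, so we include their proofs.

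\section{Background and terminology}

\subsection{Drawings and local disks}

\paragraph{Instances.}
Until Section~\ref{s:plane} we work in a closed disk $M$ with two marked boundary points. The graph $G$ is embedded in $M$ and has $n$ edges. It has no loops, since subdividing an edge does not change the problem. Some leaves, the \emph{terminals}, lie on $\partial M$, and the word \emph{vertex} refers only to the other nodes. Every component of $G$ contains a terminal.

\paragraph{Curves.}
Curves are piecewise linear and in general position with $G$. A crossing of a curve with an edge, together with its direction, is a \emph{letter}. The letters of a curve $\sigma$ form its \emph{word}, and their total weight is its \emph{length} $|\sigma|$. We freely move curves and disks by isotopies of $M$ that preserve $G$.

\paragraph{Local disks.}
A \emph{local disk} is a closed disk $D\subseteq M$ with two marked boundary points, its \emph{poles}. They divide $\partial D$ into a left and a right \emph{side}. The disk $M$ is an example. The \emph{faces} of $D$ are the components of $D\setminus G$. They are simply connected, because every component of $G\cap D$ reaches $\partial D$. Two curves in $D$ with the same ends are \emph{equivalent} if they cross the same edges of $G\cap D$ in the same order and direction. A \emph{cut} is a simple curve in $D$ from one pole to the other. Two cuts that do not cross bound a local disk, after we separate them slightly where they touch.

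\paragraph{Homotopies and drawings.}
Homotopies fix endpoints and may pass through non-simple curves. In a generic homotopy the word changes by \emph{moves}. A \emph{bend} inserts or deletes two consecutive opposite crossings of an edge, and a \emph{vertex move} carries the curve over a vertex. Since faces are simply connected, every sequence of moves is realized by a homotopy. The \emph{height} of a homotopy is the largest length of its curves. A \emph{drawing} of $D$ is a homotopy from one side to the other through cuts that meet only at the poles. These cuts are its \emph{levels}. Mapping them to vertical lines gives a picture of $G\cap D$ in a rectangle, with the poles stretched to the top and bottom edges.

\subsection{Costs and shortest cuts}

We break ties with a formal infinitesimal $\eps>0$, so numbers are polynomials in $\eps$ that are compared lexicographically. Add $\eps^{j+1}$ to the weight of the $j$-th edge. Identify the vertices with the integers $1,2,\dots$. A move over the vertex $x$ \emph{costs} $x\eps$ plus the larger of the lengths before and after it. The \emph{cost} of a homotopy is the maximum of the lengths of its curves and the costs of its vertex moves. Its constant term is the unperturbed height, so it suffices to minimize cost. The \emph{coarse part} $\bar b$ of a number $b$ consists of its constant and linear terms. Lengths have no linear term, which gives the following.

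\begin{observation}\label{o:peak}
Suppose that $h$ has linear term $x\eps$ with $x\ge1$. A homotopy of cost $h$ has a move over $x$ of cost $h$. All its lengths, and all its moves over other vertices, cost less than $h$.
\end{observation}

We say that $\sigma$ can be \emph{shortened in $D$ with barrier $b$} if it is homotopic in $D$ to a shorter curve at cost at most $|\sigma|+b$.

\begin{lemma}\label{l:unique}
Two non-crossing cuts with a vertex between them have different lengths. The shortest curve between two points of a local disk is unique up to equivalence, and can be taken simple.
\end{lemma}

\begin{proof}
If a simple closed curve encloses a nonempty set of vertices, then some edge has exactly one end in this set. That edge is crossed an odd number of times, so the curve cannot be split into two arcs of equal length. This proves the first claim. Shortest curves are paths in the dual graph of $G\cap D$. Two different ones would contain equally long subpaths that form a cycle, and such a cycle encloses a vertex.
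\end{proof}

Let $F$ be a local disk with sides $\alpha$ and $\beta$, where $\beta$ is its shortest cut. Consider a curve that does not cross $\alpha$ and does not end in $F\setminus\beta$. The \emph{retraction} $\rho_F$ replaces each maximal subarc of the curve in $F$ by the subarc of $\beta$ with the same ends. We say that $\rho_F$ \emph{collapses} $F$ onto $\beta$.

\begin{lemma}[Retraction, cf.~\cite{CR18,CMO18}]\label{l:retract}
The map $\rho_F$ shortens a curve unless every replaced subarc is equivalent to its replacement. It turns a homotopy of such curves into a homotopy of no greater cost. The moves over vertices in $F$ disappear, and the other vertex moves remain, each at no greater cost.
\end{lemma}

\begin{proof}
Subarcs of $\beta$ are shortest in $F$, so the first claim follows from Lemma~\ref{l:unique}. During a homotopy, the retracted curve jumps only when two subarcs in $F$ merge or split at a point of $\beta$. The curves before and after the jump differ by a subarc of $\beta$ that is traversed back and forth. Cancelling it connects them without exceeding the longer of the two.
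\end{proof}

\section{Overview of the algorithm}

The algorithm sweeps $M$ greedily. It starts at one side and repeatedly replaces a subarc of the current cut by a shorter one, choosing a replacement with the least barrier. The region swept in one such step is a \emph{lens} (Section~\ref{s:lenses}). Running this process from both sides until it reaches the shortest cut gives an optimal drawing. The difficulty is to find the lenses, since there can be exponentially many.

We build lenses from the inside out (Section~\ref{s:bridges}). The most expensive move of a lens passes over a single vertex. We start with a small lens around that vertex, and repeatedly glue a lens of smaller barrier onto its longer side. When the glued lens lies within that side, no choice has to be made. When it sticks out, we have to guess it, so the intermediate results must be stored in a table.

The table stays small for the following reason. By the mountain climbing theorem, a curve that cuts into a lens and leaves on the same side can be shortened within the barrier of that lens (Lemma~\ref{l:chord}). We only store lenses whose longer side cannot be shortened cheaply, so such a side cannot cut into a competing lens. As a consequence, three letters of the side and the coarse part of the barrier determine the whole side (Proposition~\ref{p:char}). This leaves polynomially many cells, and Section~\ref{s:dp} shows how to fill them.

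\section{Simplifying the homotopies}

\begin{lemma}\label{l:draw}
If a homotopy in $D$ between the two sides of $D$ moves over every vertex of $D$ exactly once, then $D$ has a drawing of no greater cost.
\end{lemma}

\begin{proof}
View the homotopy as a map from a rectangle to $D$, and consider the preimage of $G$. Every vertex has one preimage. The map has degree one, so it preserves the cyclic order there. The preimage of an edge of $G\cap D$ is a $1$-manifold with exactly two ends, so it consists of one arc and some closed curves. Delete the closed curves. What remains, together with the boundary of the rectangle, is a connected plane graph with the same cyclic orders as $(G\cap D)\cup\partial D$. Its vertical lines therefore define a drawing of $D$.
\end{proof}

The next lemma is a version of the theorem of Chambers and Liokumovich~\cite{CL14}. We phrase their parity argument in terms of the Kauffman bracket~\cite{Kau87}.

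\begin{lemma}\label{l:isotopy}
If a cut $\gamma$ is homotopic in $D$ to a curve $\omega$ at cost at most $h$, then $\gamma$ is isotopic in $D$, at cost at most $h$, to a cut of length $|\omega|$.
\end{lemma}

\begin{proof}
Group the cuts of length at most $h$ into classes under isotopy of cost at most $h$. For a generic curve $c$ of the homotopy, smooth each self-crossing in one of its two ways, and keep the results without a closed component. These are cuts of length $|c|$. Let $\langle c\rangle$ be the formal sum modulo $2$ of their classes. We claim that $\langle c\rangle$ is constant.

A move of $c$ induces the same move, at the same cost, on every smoothing. When a self-crossing passes over an edge, a smoothing either keeps its word or loses one bend and then gains another. Finally, consider a Reidemeister move inside a face. For each pairing of the strand ends, the number of local smoothings without a closed loop keeps its parity. This is the invariance of the Kauffman bracket at $A=1$, where a loop has value $-2\equiv0$.

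Hence $\langle\omega\rangle=\langle\gamma\rangle$, and some smoothing of $\omega$ lies in the class of $\gamma$.
\end{proof}

\section{Lenses}\label{s:lenses}

A \emph{lens} is a local disk $F$ with $G\cap F$ connected, together with a drawing from one side $\alpha$, the \emph{near side}, to the other side $\beta$, the \emph{far side}, such that:
\begin{description}
\item[(L1)] $\beta$ is the shortest cut of $F$, and $|\beta|<|\alpha|$;
\item[(L2)] $\alpha$ is the shortest cut of the \emph{core}, the part of $F$ swept before the last move.
\end{description}
We take the last level $\eta$ of the core to agree with $\beta$ outside a small neighbourhood of the last move. The \emph{barrier} $b(F)$ is the cost of the drawing minus $|\alpha|$. The word of $\alpha$ is the \emph{near word}. A lens is \emph{attached} to a simple curve $\gamma$ if it meets $\gamma$ exactly in its near side. Replacing the near side by the far side then gives a curve $\gamma_F$.

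The simplest lenses are \emph{caps}, which delete a bend and have barrier $0$, and \emph{stars}, which consist of one vertex move. A lens that contains a vertex has positive barrier. Its vertices and the edges that it contains entirely, its \emph{inner edges}, form a connected graph $K_F$. The lens is a neighbourhood of $K_F$ with the bounded faces of $K_F$ filled in, and its boundary crosses each half-edge leaving $K_F$ once. Thus $K_F$ and the positions of the poles determine the disk, and no letter repeats in the near word. Each face of $F$ meets $\partial F$ in at most one arc.

A \emph{chord} of $F$ is a curve in $F$ with both ends on $\beta$. It is \emph{trivial} if it is equivalent to a subarc of $\beta$. Suppose that a simple curve neither crosses $\alpha$ nor ends in the interior of $F$. Its subarcs in $F$, apart from $\alpha$ itself, are then chords. The curve \emph{enters} $F$ if one of these is nontrivial. Otherwise we can \emph{shrink} $F$ by cutting off the trivial chords. This gives the same lens with the same near side, placed so that the chords lie outside it.

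\subsection{Curves inside a lens}

We use the mountain climbing theorem~\cite{GPY89}: if $f,g\colon[0,1]\to[0,1]$ are piecewise linear and fix $0$ and $1$, then there are maps $p,q$ of the same kind with $f\circ p=g\circ q$.

\begin{lemma}[Climbing]\label{l:chord}
Let $\sigma$ be a curve in a lens $F$. Suppose that $\sigma$ is a chord, or that it has both ends on $\alpha$ and visits no face incident to $\beta$. Then $\sigma$ is homotopic in $F$, at cost at most $|\sigma|+b(F)$, to the subarc of that side with the same ends. This subarc is shorter than $\sigma$ unless it is equivalent to $\sigma$.
\end{lemma}

\begin{proof}
First let $\sigma$ lie in the core, with both ends on $\alpha$ or both on $\eta$. Split $\sigma$ at a point whose level is farthest from the level of its ends. By the mountain climbing theorem, two points $p,q$ can travel along the two halves, from this point to the ends, while always lying on a common level $A$. Let $C$ be $\sigma$ with $\sigma[p,q]$ replaced by $A[p,q]$. These curves form a homotopy from $\sigma$ to the subarc of $\alpha$ or $\eta$.

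Let $Z$ be $A$ with $A[p,q]$ replaced by $\sigma[p,q]$. It joins the poles inside the core, so $|Z|\ge|\alpha|$ by (L2). Therefore
\[
|C|=|\sigma|+|A|-|Z|\le|\sigma|+|A|-|\alpha|.
\]
Moreover, $C$ moves over a vertex only when $A$ does. So the homotopy costs at most $|\sigma|+b(F)$. A curve that visits no face incident to $\beta$ can be drawn in the core, which settles the second case.

If $\sigma$ is a chord, let it touch $\beta$ whenever it visits a face incident to $\beta$, and split it at these points. A part that crosses an edge of $G\cap F$ at a half-edge ending on $\beta$ has no other crossing and is trivial. Every other part can be drawn in the core with its ends on $\eta$. Move it to $\eta$ as above, and then perform the last move of $F$ if the resulting subarc contains it. The same inequality bounds the cost of that move. By (L1) no part ends up longer, so we can treat the parts one after another and then cancel any backtracking along $\beta$.

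The last claim follows from (L1), (L2) and Lemma~\ref{l:unique}.
\end{proof}

\subsection{Joining two lenses}

The following lemma plays the role of the simple intersection property in~\cite{CCMOR21}.

\begin{lemma}\label{l:join}
Let $X$ and $Y$ be lenses attached to a simple curve $\gamma$. After shrinking them, the following hold.
\begin{enumerate}
\item They are disjoint away from $\gamma$, unless they lie on the same side of $\gamma$ and their near sides share a letter.
\item If they lie on the same side, then $\rho_X(\gamma_Y)=\rho_Y(\gamma_X)$, and this curve bounds $\gamma\cup X\cup Y$ on that side.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $M$ open along $\gamma$. Near sides without a common letter on the same side can be made disjoint. Place the far sides $\beta_X,\beta_Y$ with as few crossings as possible.

Suppose that a component $R$ of $X\cap Y$ does not meet $\gamma$. It is bounded by arcs of $\beta_X$, of total length $\ell_X$, and arcs of $\beta_Y$, of total length $\ell_Y$. One arc $\tau$ of $\beta_Y$ separates $R$ from the near side of $X$. The subarc $\tau'$ of $\beta_X$ with the same ends contains all arcs of $\beta_X$ on $\partial R$. By (L1),
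\[
\ell_X\le|\tau'|\le|\tau|\le\ell_Y.
\]
By symmetry $\ell_Y\le\ell_X$, so $|\tau|=|\tau'|$. Then $\tau$ is a trivial chord of $X$, and shrinking $X$ removes crossings, a contradiction.

So $X\cap Y$ is empty or is a single disk containing the common part of the near sides. Each subarc of $\gamma_Y$ in $X$ therefore cuts off a piece of $X$ that is disjoint from $Y$, and $\rho_X$ moves the subarc across that piece. The result is the boundary of the union. The same holds with $X$ and $Y$ exchanged.
\end{proof}

\subsection{Shortening by a lens}

\begin{lemma}\label{l:descent}
If a cut $\gamma$ of a local disk $V$ can be shortened in $V$ with barrier $b$, then $V$ contains a lens attached to $\gamma$ of barrier at most $b$.
\end{lemma}

\begin{proof}
Put $h=|\gamma|+b$. Write $\delta\to\delta_F$ if $F\subseteq V$ is a lens attached to the cut $\delta$ and $|\delta|+b(F)\le h$. Only finitely many lengths are at most $h$.

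\emph{Claim.} If the disk between two cuts $\delta,\delta'$ has a drawing of cost at most $h$, then they are joined by a sequence of arrows, in either direction, through cuts no longer than $\max(|\delta|,|\delta'|)$.

We use induction on $|\delta|+|\delta'|$, with $|\delta|\ge|\delta'|$. If $\delta$ is the shortest cut of the disk, then so is $\delta'$, and they are isotopic. Otherwise, stop the drawing after the first move for which the swept part $R$ contains a cut shorter than $\delta$. Let $R_0$ be the part swept before that move, and let $Z$ be the shortest cut of $R$. Since $Z$ cannot be drawn in $R_0$, it follows the boundary of $R$ around that move.

Collapse the part of $R$ beyond $Z$ onto $Z$. By Lemmas~\ref{l:retract} and~\ref{l:draw}, the disk between $\delta$ and $Z$ has a drawing of cost at most $h$ with the same last move and with core inside $R_0$. Subarcs of $\delta$ and $Z$ that join the same two faces within $R_0$ are both shortest, hence equivalent. So every component of $G$ in this disk, except that of the last move, is a single segment running from $\delta$ to $Z$. Deleting these segments leaves a lens, and $\delta\to Z$. Collapsing the disk between $\delta$ and $Z$ onto $Z$ likewise gives a drawing between $Z$ and $\delta'$, to which the induction hypothesis applies. This proves the claim.

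By Lemma~\ref{l:isotopy}, $\gamma$ is isotopic to a shorter cut at cost at most $h$. Apply the claim to each move of the isotopy. This joins $\gamma$ to a shorter cut by a sequence of arrows.

Suppose that the sequence contains $\delta_X\leftarrow\delta\to\delta_Y$. If $X$ and $Y$ lie on opposite sides of $\delta$, their drawings combine into a drawing between $\delta_X$ and $\delta_Y$. If they lie on the same side, let $\omega=\rho_X(\delta_Y)=\rho_Y(\delta_X)$, which is no longer than $\delta_X$ or $\delta_Y$. Retracting the drawing of each lens across the other gives drawings from $\delta_X$ and from $\delta_Y$ to $\omega$. In both cases, the claim replaces $\delta$ by cuts shorter than $\delta$. This process terminates. In the final sequence the first arrow points away from $\gamma$, since otherwise all arrows would point towards $\gamma$ and the last cut would be longer.
\end{proof}

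\section{Bridges}\label{s:bridges}

We now describe how a lens of least barrier is assembled. The induction needs to find such lenses inside subdisks of $M$, so we use the following setting.

Let $\gamma$ be a cut of a local disk $V$, and let $k$ be the least barrier with which $\gamma$ can be shortened in $V$. Let $U$ be one of the two parts into which $\gamma$ divides $V$. We call $(V,\gamma,U)$ a \emph{frame} with barrier $k$ if:
\begin{description}
\item[(F1)] $U$ contains a lens attached to $\gamma$ of barrier $k$;
\item[(F2)] every lens in $M$ of barrier at most $k$ whose near side lies in the interior of $U$ can be shrunk to lie in $V$.
\end{description}

Throughout this section we fix a frame with $k>0$ and put $h=|\gamma|+k$. Between two vertex moves of a homotopy, all deletions of bends can be done before all insertions. Since $k$ is minimal, $h$ is therefore the cost of a vertex move, and it has linear term $x\eps$ for some vertex $x$.

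Call a homotopy \emph{cheap} if it lies in $U$ and costs less than $h$. Let $\gamma'$ be the result of applying the lens in (F1) to $\gamma$. No curve that is cheaply homotopic to $\gamma$ is shorter than $\gamma$. In particular $\gamma'$ is not cheaply homotopic to $\gamma$.

A \emph{bridge} $(\delta,Y)$ consists of a cut $\delta$ of $U$ and a lens $Y\subseteq U$ attached to it, such that $|\delta|+b(Y)\le h$, one of $\delta,\delta_Y$ is cheaply homotopic to $\gamma$, and the other is cheaply homotopic to $\gamma'$. We write $\alpha$ for the near side of $Y$ and $s$ for its barrier. The homotopy from $\delta$ to $\delta_Y$ is not cheap, so
\[
s=h-|\delta|\le k,
\]
and the drawing of $Y$ moves over $x$. The \emph{context} is $\delta\setminus\alpha$. The \emph{peak} is the level just before the move over $x$, extended by the context. The \emph{outer side} of $\delta$ is the side that does not contain $Y$.

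\subsection{Growing a bridge}

\begin{lemma}\label{l:clear}
Every bridge has the following properties.
\begin{enumerate}
\item No subarc of the context can be shortened in $U$ with barrier less than $s$.
\item Let $F$ be a lens with $b(F)<s$ whose near side lies in the interior of $U$, on the outer side of $\delta$. Then $F$ can be shrunk to lie in $U$ and to avoid the peak, and hence the context.
\item A lens attached to $\delta$ of barrier less than $s$ lies on the outer side.
\end{enumerate}
\end{lemma}

Part 2 also applies to a near side on $\delta$, after we push it slightly to the outer side.

\begin{proof}
For part 1, we could otherwise shorten the context, sweep $Y$, and restore the context. This would be a cheap homotopy from $\delta$ to $\delta_Y$.

For part 2, we have $F\subseteq V$ by (F2). If $\gamma$ entered $F$, Lemma~\ref{l:chord} would shorten it with barrier less than $k$. So we may assume $F\subseteq U$. Suppose that the peak enters $F$. No curve of the sweep from $\delta$ to $\delta_Y$ crosses the near side of $F$, so we can apply $\rho_F$ to this sweep. The move over $x$ then disappears or becomes cheaper. By Observation~\ref{o:peak}, $\rho_F(\delta)$ and $\rho_F(\delta_Y)$ are cheaply homotopic. Applying Lemma~\ref{l:chord} to one chord at a time gives cheap homotopies from $\delta$ to $\rho_F(\delta)$ and from $\delta_Y$ to $\rho_F(\delta_Y)$, because $|\delta|+b(F)<h$. This is a contradiction.

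For part 3, suppose that such a lens $F$ lies on the same side as $Y$. By part 2 it avoids the peak, so it lies in the core of $Y$. Then its far side gives a cut of the core shorter than $\alpha$, contrary to (L2).
\end{proof}

\begin{lemma}[Growth]\label{l:grow}
Let $(\delta,X)$ be a bridge, and let $E\subseteq U$ be a lens attached to the outer side of $\delta$ with $b(E)<b(X)$. Then the two near sides share a letter. Draw $Y=X\cup E$ by concatenating the two drawings, starting from the longer of $\delta_E$ and $\delta_X$. Then $Y$ is a lens and forms a bridge with that cut, which is shorter than $\delta$.
\end{lemma}

\begin{proof}
The near sides share a letter by Lemma~\ref{l:clear}(1), so $G\cap Y$ is connected. The cuts $\delta_E$ and $\delta$ are cheaply homotopic, and $|\delta_E|\ne|\delta_X|$ by Lemma~\ref{l:unique}. It remains to check (L1) and (L2). We extend all cuts of $Y$ along $\delta$ to cuts of $U$.

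Collapsing the core of $X$ onto $\delta$ shows that $\delta_E$ is the shortest cut in the union of $E$ and the core of $X$. Likewise, $\delta_X$ is the shortest cut in the union of $X$ and the core of $E$. One of these unions is the core of $Y$, which proves (L2).

Let $Z$ be the shortest cut of $Y$. Collapse first one and then the other side of $Z$ onto $Z$. This turns the drawing of $Y$ into homotopies from $\delta_E$ to $Z$ and from $Z$ to $\delta_X$. Only one of them moves over $x$, and that move still costs $h$, since otherwise both would be cheap. By Lemma~\ref{l:retract}, every subarc of the peak on the side of $Z$ that does not contain $x$ is equivalent to a subarc of $Z$. So $Z$ can be drawn entirely before or entirely after the move over $x$. In the first case it lies in the union of $E$ and the core of $X$, and $|Z|\ge|\delta_E|$. In the second case it lies in $X$, and $|Z|\ge|\delta_X|$. This proves (L1).
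\end{proof}

For a subarc $\sigma$ of $\delta$, let $U_\sigma$ be the disk $U$ cut open along $\delta\setminus\sigma$. It is a local disk in which $\sigma$ is a cut. A bridge is \emph{closed} if $\alpha$ cannot be shortened in $U_\alpha$ with barrier less than $s$.

\begin{lemma}\label{l:frame}
Let $\sigma$ be $\alpha$ or $\delta$, and suppose that $\sigma$ can be shortened in $U_\sigma$ with barrier less than $s$. Then $U_\sigma$, the cut $\sigma$ and its outer side form a frame with barrier less than $s$.
\end{lemma}

\begin{proof}
Lemmas~\ref{l:descent} and~\ref{l:clear}(3) give (F1), and Lemma~\ref{l:clear}(2) gives (F2).
\end{proof}

\subsection{Exchanging the lens of a bridge}

\begin{lemma}\label{l:swap}
Let $(\delta,Y)$ be a bridge. Let $X$ be a lens with the same near word and the same barrier as $Y$, lying on the same side of its near side. Then $X$ can be placed so that $(\delta,X)$ is a bridge.
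\end{lemma}

\begin{proof}
The near sides of $X$ and $Y$ cross the same half-edges in the same order, so we can place $X$ with near side $\alpha$. By (F2) it lies in $V$, and by Observation~\ref{o:peak} it contains $x$.

Suppose that $\gamma$ or the context has a nontrivial chord $\tau$ in $X$. Lemma~\ref{l:chord} shortens $\tau$ in $X$ with barrier $s$. This homotopy does not cross $\alpha$, so we can apply $\rho_Y$ to it. The retraction fixes $\tau$, which avoids the interior of $Y$, and it removes all moves over $x$. Thus $\tau$ can be shortened in $X\cup Y$ with barrier less than $s$. For $\tau\subseteq\gamma$ this contradicts $s\le k$, so we may assume $X\subseteq U$. For $\tau$ in the context it then contradicts Lemma~\ref{l:clear}(1). Hence $X$ can be attached to $\delta$ inside $U$.

By Lemma~\ref{l:join}, retracting the drawing of each lens across the other gives homotopies from $\delta_X$ and from $\delta_Y$ to the same cut. Neither moves over $x$, so both are cheap.
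\end{proof}

\subsection{Closed bridges}

\begin{lemma}\label{l:marker}
Let $(\delta,Y)$ be a closed bridge.
\begin{enumerate}
\item No lens of barrier less than $s$ has its near side on $\alpha$.
\item There is a letter $m$ of $\alpha$, its \emph{marker}, with the following property. Let $X$ be a lens with $\bar b(X)\le\bar s$, placed so that it does not contain the crossing $m$ and the ends of $\alpha$ are not in its interior. Then no component of $\alpha\cap X$ can be shortened in $X$ with barrier $b(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:clear}(2), a lens as in part 1 can be placed in $U_\alpha$. Its drawing would shorten $\alpha$ there, which is impossible for a closed bridge.

Consider all lenses attached to the curve $\alpha$ whose barrier has coarse part at most $\bar s$. They include $Y$. By part 1 the coarse part equals $\bar s$, so all of them contain $x$. By Lemma~\ref{l:join}(1), any two of their near sides share a letter. Pairwise intersecting intervals have a common element, so some letter $m$ lies on all these near sides.

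Suppose that a component of $\alpha\cap X$ can be shortened as in part 2. It is a cut of $X$ for a suitable choice of poles. By Lemma~\ref{l:descent} there is a lens $E\subseteq X$ with near side on $\alpha$ and $b(E)\le b(X)$. Choose $E$ to contain as few crossings of $\alpha$ with $G$ as possible. If $\alpha$ entered $E$, then Lemmas~\ref{l:chord} and~\ref{l:descent} would give another such lens inside $E$ that avoids the near side of $E$, contrary to this choice. So we can shrink $E$ until it is attached to $\alpha$. Then $E$ contains $m$, whereas $X$ does not.
\end{proof}

\subsection{Signatures}

A \emph{marked lens} is a lens with at least one vertex, together with a letter of its near word. Its \emph{signature} consists of:
\begin{itemize}
\item whether the near side is the left or the right side;
\item the first, the marked and the last letter of the near word;
\item the coarse part of the barrier.
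\end{itemize}

We rank marked lenses with the same signature as follows. After a letter of the near word, follow the boundary of the face just entered, starting at the end of the crossed edge that lies in the lens. The next letter is given by the first edge on this walk that is not an inner edge. Given two near words that agree up to some letter and then differ, we prefer the one whose next letter comes later on this walk. We first compare the parts from the first letter to the marked one in this way. If they agree, we compare the parts from the last letter back to the marked one in the symmetric way. If these also agree, we prefer the smaller barrier. A marked lens is \emph{best} if no lens in $M$ with the same signature is preferred to it.

If $G$ is a tree, we use a different signature that does not involve the weights. Let $W(X)$ be the set of vertices met when walking along the boundary of $K_X$ from the first to the last letter of the near word. In the signature we replace the coarse barrier by $|W(X)|$, and we simply prefer the smaller barrier.

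\begin{proposition}[Characterization of closed bridges]\label{p:char}
Let $(\delta,Y)$ be a closed bridge, and mark $Y$ with its marker. Then $Y$ is best, and every best lens with the same signature forms a bridge with $\delta$.
\end{proposition}

\begin{proof}
Let $X$ have the same signature and rank at least as high as $Y$. We show that $X$ has the same near word as $Y$. Then $b(X)\le s$ by the ranking, and $b(X)\ge s$ by Lemma~\ref{l:marker}(1). So $X$ and $Y$ rank equally, and Lemma~\ref{l:swap} finishes the proof.

\emph{General graphs.} Suppose that the near words differ. By symmetry, we may assume that $X$ is preferred in the first comparison. The words then share a nonempty prefix that does not contain $m$, and the next letter of $\alpha$ crosses an inner edge $g$ of $X$.

Place $X$ as a thin neighbourhood of $K_X$, with its bounded faces filled in, and add the faces of $Y$ along the common prefix up to the crossing with $g$. We can arrange that $\alpha$ starts at a pole of $X$ and stays in $X$ until it has crossed $g$. The marker and the last letter of $\alpha$ lie on edges that are not inner edges of $X$, and neither belongs to the prefix. So $X$ contains neither the crossing $m$ nor the last end of $\alpha$.

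Let $\sigma$ be the component of $\alpha\cap X$ that starts at the pole. If $\sigma$ visits a face incident to the far side of $X$ after crossing $g$, then its initial part, extended within that face, is a nontrivial chord. Otherwise, the part of $\sigma$ from the face before $g$ onwards runs from the near side to the near side and visits no face incident to the far side. It is not equivalent to a subarc of the near side, since it crosses $g$. In both cases Lemma~\ref{l:chord} shortens $\sigma$ in $X$ with barrier $b(X)$. This contradicts Lemma~\ref{l:marker}(2).

\emph{Trees.} Here $b(X)\le s$. Both $W(X)$ and $W(Y)$ consist of the path $P$ that joins the first letter to the last, together with a part of the tree that hangs from $P$ on the near side. Such a set determines the near word. If $W(X)\not\subseteq W(Y)$, then some edge $g$ leads away from $P$, from $W(Y)$ to $W(X)\setminus W(Y)$. It is crossed by $\alpha$ and is an inner edge of $X$. The faces of $X$ next to $g$ are incident to the near side only.

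Place $X$ as a thin neighbourhood of $K_X$. It avoids the ends of $\alpha$ and the crossing $m$. Lemma~\ref{l:chord} shortens the component of $\alpha\cap X$ that crosses $g$, which again contradicts Lemma~\ref{l:marker}(2). So $W(X)\subseteq W(Y)$. The two sets have the same size, so they are equal.
\end{proof}

\section{The dynamic program}\label{s:dp}

Fix a bound $B$. The table has one cell for every signature whose barrier has constant term at most $B$, so it has $N=O(n^4B)$ cells. For trees we take $B=\infty$, and the other signature gives $N=O(n^4)$ cells. A cell is empty or holds a marked lens with its drawing. We call a lens \emph{available} if it is in the table or is a cap.

\paragraph{Gluing two lenses.}
Let $X$ and $E$ have no common vertex, with near sides of opposite kinds, one left and one right. Align their near words so that they overlap in at least one letter and agree on the overlap. Join the corresponding half-edges. Each face enclosed between two consecutive joined edges is a face of $G$, so the union is a local disk. We draw it by running the drawing of $E$ backwards and then that of $X$, carrying the remaining letters along as horizontal segments. We orient the result from its longer side. Two shortest path computations test (L1) and (L2), and we discard the result if a test fails.

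\paragraph{Filling the table.}
The table starts empty, and we perform $N+1$ rounds. Each round reads the table as it was at the start of that round. The \emph{seeds} of a round are all stars, and all lenses obtained by gluing a lens of the table to an available lens. Each seed $Y$ is processed as follows.
\begin{enumerate}
\item While some available lens $E$ with $b(E)<b(Y)$ can be glued to $Y$ with its near word inside that of $Y$, replace $Y$ by the union.
\item For each choice of a marked letter, store $Y$ in the cell of its signature if that cell is empty or $Y$ is preferred to its content.
\end{enumerate}
Each gluing in step 1 adds an inner edge, so there are at most $n$ of them.

A lens built in round $r$ consists of vertex-disjoint lenses from earlier rounds, at most one new star, and at most $n+1$ caps. By induction, if it has $j$ vertices then its drawing has at most $j(1+r(n+1))$ moves. Hence the table is computed with a number of arithmetic operations polynomial in $n$ and $N$.

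\begin{proposition}[Completeness]\label{p:complete}
Let $(V,\gamma,U)$ be a frame whose barrier $k$ has constant term at most $B$. After the last round, some available lens of barrier $k$ can be attached to $\gamma$ inside $U$.
\end{proposition}

\begin{proof}
Call a cell \emph{settled} if it holds a best lens. A settled cell never changes. There are $N$ cells, so some round settles no new cell. Fix such a round, and let $\mathcal T$ consist of the caps and the lenses in the cells that are settled at its start. We find the required lens in $\mathcal T$, by induction on $k$. Only finitely many barriers lie below any given value. If $k=0$, the lens in (F1) is a cap. So let $k>0$, and use the notation of Section~\ref{s:bridges}.

\emph{Claim.} If $(\delta,Y)$ is a bridge and $Y$ is a seed of the fixed round, then there is a bridge $(\delta',X)$ with $X\in\mathcal T$ and $|\delta'|\le|\delta|$.

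Follow step 1. Each lens $E$ glued there can be placed on the outer side of the current bridge, with its near side on $\alpha$ and its interior disjoint from $Y$. By Lemma~\ref{l:clear}(2), we can shrink it to lie in $U$ and avoid the context, so it is attached to $\delta$. By Lemma~\ref{l:grow}, the union passes the tests and forms a bridge with a shorter cut.

When step 1 stops, the bridge is closed. Otherwise Lemma~\ref{l:frame} with $\sigma=\alpha$ and the induction hypothesis would give a lens of $\mathcal T$ that could still be glued. By Proposition~\ref{p:char}, the final lens is best for its marker. The corresponding cell is therefore settled at the end of the round, and so it was settled at the start. By the same proposition, its content forms a bridge with the final cut. This proves the claim.

In the drawing of the lens in (F1), the move over $x$ is a star. It forms a bridge with the longer of the two adjacent levels, and it is a seed. By the claim, there is a bridge $(\delta,X)$ with $X\in\mathcal T$. Choose one with $|\delta|$ minimal.

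Suppose that $|\delta|>|\gamma|$. Then $\delta$ is cheaply homotopic to a shorter cut, namely $\gamma$ or $\gamma'$. Lemma~\ref{l:frame} with $\sigma=\delta$ and the induction hypothesis give a lens $E\in\mathcal T$ attached to the outer side of $\delta$ with $b(E)<b(X)$. By Lemma~\ref{l:grow}, $X\cup E$ is a seed and forms a bridge with a cut shorter than $\delta$. The claim now contradicts the choice of $\delta$.

So $|\delta|\le|\gamma|$, and $\delta_X$ is shorter than $\gamma$. Hence it is $\delta$ that is cheaply homotopic to $\gamma$, and $|\delta|=|\gamma|$. By Lemma~\ref{l:unique}, no vertex lies between $\gamma$ and $\delta$. No cap is attached to $\gamma$, since $k>0$, so every edge segment between them that starts on $\gamma$ ends on $\delta$. The lengths are equal, so there are no other segments. Thus $\delta$ is isotopic to $\gamma$, and $X$ is the required lens.
\end{proof}

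\subsection{Drawing a disk}

\begin{theorem}\label{t:disk}
Let $H$ be the least height of a homotopy between the two sides of $M$. A drawing of $M$ of height $H$ can be computed in time polynomial in $n$ and $H$. If $G$ is a tree, it can be computed in time polynomial in the size of the input, with weights written in binary.
\end{theorem}

\begin{proof}
Let $h^*$ be the least cost of a homotopy between the sides, and let $Z$ be the shortest cut of $M$. By Lemma~\ref{l:retract}, each side is homotopic to $Z$ at cost at most $h^*$.

Start with the left side as the current cut $\gamma$. While $\gamma$ is longer than $Z$, choose an available lens $F$ of least barrier that can be attached on the right of $\gamma$, and replace $\gamma$ by $\gamma_F$. To test whether a lens can be attached at a given position, check that $K_F$ lies to the right of $\gamma$ and that the near half-edges first meet $\gamma$ at the prescribed crossings. Caps are tested directly.

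The cut $\gamma$ always remains the shortest cut of the part to its left. Indeed, after a step we can collapse the previously swept part onto the previous cut and apply (L1). So no lens is attached on the left of $\gamma$, and by Lemma~\ref{l:descent} the part to the right defines a frame with $V=M$. Let $k$ be its barrier. By induction on the steps, $\gamma$ is homotopic to the left side, and hence to $Z$, at cost at most $h^*$. Thus $|\gamma|+k\le h^*$.

By Proposition~\ref{p:complete}, a lens is found whenever the constant term of $k$ is at most $B$, and any lens that is chosen has barrier exactly $k$. So every step costs at most $h^*$, and the process reaches $Z$ if $B\ge H$. Each step either sweeps a vertex and adds at most $2n$ letters, or deletes two letters. There are therefore $O(n^2)$ steps.

Do the same from the right side, and concatenate the two drawings. The result has cost at most $h^*$, and so has height $H$. For general graphs, try $B=1,2,4,\dots$ until both processes reach $Z$. For trees, one run suffices.
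\end{proof}

Given a triangulated disk with two boundary paths, let $G$ be its dual graph, with one terminal for each boundary edge. Theorem~\ref{t:disk} then computes the homotopy height between the two paths, in polynomial time when the edges have unit length.

\subsection{Drawing a plane graph}\label{s:plane}

\begin{theorem}\label{t:plane}
Let $G$ be a connected plane graph with $n$ edges, positive integer weights and optimal height $H$. A drawing of height $H$ can be computed in time polynomial in $n$ and $H$. In particular, unweighted plane graphs can be drawn with optimal height in polynomial time. Weighted plane trees can be drawn with optimal height in polynomial time, with weights written in binary.
\end{theorem}

\begin{proof}
Subdivide every edge, and place $G$ in the interior of a disk $M$. For each corner of the outer face, form an instance by joining that corner to a terminal on the left side of $M$ with an edge of weight $1$. There are $O(n)$ instances, and they are trees if $G$ is a tree. A drawing of any of them contains a drawing of $G$.

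Conversely, take an optimal drawing of $G$. We may assume that its leftmost point is a vertex, by sliding a subdivision vertex there if necessary. A horizontal ray from this vertex to the left does not increase the height. So the least optimum over all instances is $H$.

Apply Theorem~\ref{t:disk} to all instances with a common bound $B$, and double $B$ until it is at least the height of some drawing found. Return the lowest drawing. For trees, solve each instance once. Finally, $H$ is at least the largest weight, and for unweighted graphs $H=O(n)$, as a straight-line drawing of a simple subdivision shows.
\end{proof}

\begin{corollary}\label{c:fptas}
For arbitrary weights and any $\tau>0$, a drawing of height at most $(1+\tau)H$ can be computed in time polynomial in the size of the input and $1/\tau$. This holds for disks and for connected plane graphs.
\end{corollary}

\begin{proof}
It suffices to treat disks. Chambers, de Mesmay and Ophelders~\cite[Section~5]{CMO18} prove that, between the boundaries of an annulus, some homotopy of least height has a number of moves polynomial in the size of the graph. This applies to $M$ after we join its poles by a band that is crossed by one sufficiently heavy edge. So there is a polynomial $p$ such that all curves of some optimal homotopy have at most $p(n)$ letters.

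Let $w\le H$ be the largest weight, and round all weights up to multiples of $\theta=\tau w/p(n)$. The optimum increases by at most $p(n)\theta\le\tau H$. In units of $\theta$, the weights are integers and the new optimum is at most $p(n)(p(n)/\tau+1)$. Now apply Theorem~\ref{t:disk}.
\end{proof}

\section{Discussion}

We have shown that unweighted plane graphs and weighted plane trees can be drawn with optimal height in polynomial time. This contrasts with min-cut linear arrangement, which is NP-hard for both classes~\cite{MS88}. We made no attempt to reduce the degree of the polynomial, which is large.

The exact problem for general plane graphs with weights in binary remains open. By Theorem~\ref{t:plane}, it is not strongly NP-hard unless $\mathrm{P}=\mathrm{NP}$. The weights affect the size of our table only through the coarse barrier in the signature. For trees we replaced it by a number of vertices, because the competing near sides are nested. In a graph with cycles they can separate and meet again, and we do not know a substitute.

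Our curves have fixed endpoints. We have not treated the homotopy height of closed curves in an annulus, where a shortening may have to move the entire curve at once.

\end{document}
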